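\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\def\Re{\operatorname{Re}}
\def\Im{\operatorname{Im}}
\DeclareMathOperator{\Ai}{Ai}
\newcommand{\HH}{\mathbb H}
\newcommand{\zz}{\langle z\rangle}
\newcommand{\RR}{\mathcal R}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\begin{center}
\textbf{\Large Uniform strong asymptotics for multipoint Laguerre polynomials with large negative parameter}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

{\small
\noindent\textbf{Abstract.}
We consider polynomials that are orthogonal on a complex contour with respect to $e^{-z}\prod_j(t_j-z)^{-k_j}$, where the nodes $t_j$ are real. One node gives the Laguerre polynomials with large negative parameter. Integer exponents give the numerators of all rational interpolants of $e^z$ at real points. We extend the strong asymptotics of Kuijlaars and McLaughlin from one node to arbitrarily many, with no assumption on their size, spacing or distribution. One Airy formula holds in the whole upper half-plane. Its error is at most $C/\Lambda$, where $C$ is an absolute constant and $\Lambda$ is an explicit quantity, of the order of the degree in the Laguerre case that they studied. The main point is that the Airy variable is a conformal map of the entire half-plane for every choice of the nodes.
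}

\section{Introduction}

\subsection{Laguerre polynomials with several nodes}

The Laguerre polynomial $L_n^{(\alpha)}$ is orthogonal to all polynomials of lower degree with respect to $(-z)^{\alpha}e^{-z}dz$ on a loop around $[0,\infty)$, see \cite[Lemma 2.1]{KM1}. We take $\alpha\le -n-1$ and distribute the singularity of this weight over the real line.

Let $t_1<\dots<t_p$ be real, let $k_1,\dots,k_{p-1}$ be positive integers, and let $k_p>0$ be real. For an integer $n\ge0$ put
\[
W(z)=\prod_{j=1}^p(t_j-z)^{k_j},\qquad N=\sum_{j=1}^p k_j,\qquad m=N-n-1,
\]
with the cut of $W$ along $[t_p,\infty)$. We always assume $m\ge0$. Our subject is the polynomial $P$ of degree $n$ with
\begin{equation}\label{orth}
\int_\Sigma P(z)\,z^l\,\frac{e^{-z}}{W(z)}\,dz=0,\qquad l=0,\dots,n-1,
\end{equation}
where $\Sigma$ is the positively oriented boundary of a half-strip containing $[t_1,\infty)$. For $p=1$ and $t_1=0$ the monic solution is $(-1)^nn!\,L_n^{(-N)}$.

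\subsection{Relation to rational interpolation}

We speak of the \emph{integer case} if $k_p$ is an integer too. Then (\ref{orth}) says that $Pe^{-z}-Q$ vanishes to order $k_j$ at each $t_j$ for some polynomial $Q$ of degree at most $m$. Thus $P/Q$ is the rational interpolant of type $(n,m)$ to $e^z$. Every type and every set of real interpolation points arises in this way.

\subsection{Earlier work on asymptotics}

Consider first one node, with $N/n\to A$. For $A>1$ the limit curve of the zeros was found by Saff and Varga \cite{SV}. Strong asymptotics were derived by Dunster \cite{Du1} from the differential equation, and by Kuijlaars and McLaughlin \cite[Theorem 7.1]{KM1} by the method of Deift and Zhou \cite{DZ}. The latter theorem, which is our starting point, gives formulas with error $O(1/n)$ away from the curve, on its two sides, and near its endpoints. Later papers on one node treat $0<A<1$ \cite{KM2}, $A=1$ \cite{DO} and complex $A$ \cite{AMMT}, or give global and simplified expansions \cite{DW,Du2}.

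For several nodes, Baratchart, Saff and Wielonsky \cite{BSW} treated bounded real nodes. Wielonsky \cite{Wi} and Claeys and Wielonsky \cite{CW} carried out the Riemann--Hilbert analysis for $m=n$ and complex nodes, of size up to $n^{1-\epsilon}$. Such nodes merge into one point on the scale $n$ of the zeros, so the limit curve is still the Laguerre curve. For nodes of order $n$, numerical experiments in \cite{CW} show that it changes. The theories of Gonchar and Rakhmanov \cite{GR} and Aptekarev \cite{Ap} apply on this scale once a suitable curve with the S-property has been found, as it has for best approximation on an interval \cite{MM}. We know of no published strong asymptotics for general real nodes.

Up to normalization, the equations (\ref{ends}) for our endpoints are the gap and number equations of the BCS model. Gaudin obtained them, together with the differential $Rh\,dz$ used below, in a continuum limit of Richardson's equations, assuming that the roots form an arc; see \cite{RSD}.

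\subsection{Result and method}

To the nodes we attach a point $\beta$ in the upper half-plane, a number $\Lambda>1/2$, and elementary functions $E$, $q$, $f$. Theorem \ref{main} states that the monic polynomial $P$ satisfies, for all $z$ with $\Im z>0$,
\[
P(z)=2\sqrt\pi\,E\left[q\Ai(f)\left(1+O\Big(\frac1\Lambda\Big)\right)+\frac{\Ai'(f)}{q}\,O\Big(\frac1{\Lambda|z-\bar\beta|}\Big)\right]
\]
with absolute implied constants. It also gives formulas in elementary functions, whose error is $O(N^{2/3}/|z-\bar\beta|)$ even when $\Lambda$ stays bounded. We have $\Lambda\asymp n$ in the setting of \cite{KM1}. The same is true, for example, for equidistant or Chebyshev nodes on an interval of length $O(n)$ when $m\asymp n$.

In the integer case the theorem has no hypothesis. If $k_p$ is not an integer we need $\Lambda$ to exceed an absolute constant. We do not treat several fractional exponents, or complex nodes. For complex nodes some restriction is necessary, since the constant $1$ interpolates $e^z$ on $2\pi i\mathbb Z$ \cite{CW}.

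The curve that carries the zeros may run between nodes that are arbitrarily close together, so we do not open lenses around it. We prove instead that $f$ is univalent in the half-plane, and use it to define a partition of unity. This leads to a $\bar\partial$-problem, as in the method of McLaughlin and Miller \cite{McM}. The nodes on the two sides of a distinguished node are treated differently, an idea familiar from discrete orthogonal polynomials \cite{BKMM}. For large $\Lambda$ the $\bar\partial$-problem has small norm (Section 5). For bounded $\Lambda$ we use positivity and compactness (Section 6).

\section{Complex orthogonality and associated functions}

\subsection{Functions of the second kind}

The moments in (\ref{orth}) are purely imaginary, so there is a real solution $P\not\equiv0$ of degree at most $n$. Until Section 7, $P$ is any such solution, and $c_0$ is its coefficient of $z^n$. Denote the integral
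\[
\frac1{2\pi i}\int_\Sigma\frac{P(s)e^{-s}}{W(s)(s-z)}\,ds
\]
by $G(z)$ inside $\Sigma$ and by $-Q(z)/W(z)$ outside. By moving $\Sigma$ we see that $G$ is real and entire, that $Q$ is analytic off $[t_p,\infty)$, and that $Pe^{-z}-Q=WG$. By (\ref{orth}), $Q(z)=O(z^m)$ as $z\to\infty$ in the closed upper half-plane. (Near the positive axis, first tilt both rays of $\Sigma$ downwards, continuing $W$ analytically.) We put
\begin{equation}\label{Pl}
P_0=P,\qquad P_1=-e^zWG,\qquad P_2=-e^zQ,
\end{equation}
so that $P_0+P_1+P_2=0$.

Each of the partial sums $0,k_1,k_1+k_2,\dots,N$ is at distance at least $\frac12$ from $n+\frac12$. Let $t_*$ be the first node $t_j$ with $k_1+\dots+k_j>n+\frac12$.

\subsection{Real zeros}

\begin{lemma}\label{pos}
In the integer case $c_0\ne0$ and $G$ has no real zeros. If $c_0>0$, then $P>0$ at all nodes and on $[t_*,\infty)$, and $Q\neq0$ on $(-\infty,t_*]$.
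\end{lemma}

\begin{proof}
Differentiating $\deg Q+1$ times and using Rolle's theorem gives the classical bound $\deg P+\deg Q+1$ for the number of real zeros of $Pe^{-x}-Q$. There are $n+m+1$ zeros at the nodes. Hence $\deg P=n$, $\deg Q=m$, and $G$ has no real zeros. If $P(t_j)=0$, then $Q(t_j)=0$, and division by $x-t_j$ contradicts the same bound.

List the nodes with repetition as $\mathbf x=(x_0\le\dots\le x_{N-1})$, so that $t_*=x_n$. The monic solution $P_{n,\mathbf x}$ is unique and depends continuously on $\mathbf x$. Its value at the node is $(N-1)!/m!$ when $\mathbf x=0$. Therefore it is always positive at the nodes. If $\mathbf x'$ is $\mathbf x$ without $x_0$, then
\[
P_{n,\mathbf x}(z)=(z-x_0)P_{n-1,\mathbf x'}(z)+\frac{P_{n,\mathbf x}(x_0)}{P_{n-1,\mathbf x}(x_0)}\,P_{n-1,\mathbf x}(z).
\]
Indeed, solving this equation for $P_{n-1,\mathbf x'}$ gives a monic polynomial with the required orthogonality. By induction on $n$, $P_{n,\mathbf x}>0$ on $[x_n,\infty)$. Finally, $Q(-z)$ is a multiple of $P_{m,-\mathbf x}(z)$, which gives the statement on $Q$.
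\end{proof}

\section{Selection of the endpoints and the contour}

\subsection{The endpoints}

\begin{proposition}
There is exactly one point $\beta=u+iv$ with $v>0$ such that
\begin{equation}\label{ends}
\sum_j\frac{k_j}{|t_j-\beta|}=1,\qquad \sum_jk_j\frac{t_j-u}{|t_j-\beta|}=m-n.
\end{equation}
\end{proposition}

\begin{proof}
Write $r_j=|t_j-\beta|$. For fixed $v$ the second sum decreases from $N$ to $-N$ as $u$ increases, so the second equation defines $u(v)$. With $s_0=\sum k_jr_j^{-3}$ and $s_1=\sum k_j(t_j-u)r_j^{-3}$ we find $u'=-s_1/(vs_0)$. Along this curve the first sum has derivative $-s_1^2/(vs_0)-vs_0<0$, and it tends to $0$ as $v\to\infty$. If it stayed bounded as $v\to0$, then $|t_j-u|/r_j\to1$ for all $j$. The second equation would then make a partial sum of the $k_j$ equal to $n+\frac12$, which is impossible.
\end{proof}

We define
\begin{equation}
h(z)=\sum_j\frac{k_j}{|t_j-\beta|\,(z-t_j)},\qquad \Lambda=v^2|h(\beta)|.
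\end{equation}
Note that $\Im h<0$ in the upper half-plane $\HH$. Since $|\Im h(\beta)|=v\sum k_jr_j^{-3}$, H\"older's inequality and (\ref{ends}) give
\begin{equation}\label{Lam}
v^3/N^2\le\Lambda\le v\le N.
\end{equation}

\subsection{Auxiliary functions}

Let $D$ be the plane cut along $\{u+iy:|y|\ge v\}$, and let $D_+=D\cap\HH$. In $D$ the functions
\[
R(z)=\big((z-\beta)(z-\bar\beta)\big)^{1/2},\qquad w(z)=\frac{z-u+R(z)}{v}
\]
are taken with positive real part. Put $w_j=w(t_j)>0$. With principal powers we define, in $D_+$,
\begin{align}
\phi(z)&=\frac12\int_\beta^zR(s)h(s)\,ds,\qquad
\Theta=e^{R}\,w^{m-n}\prod_j\Big(\frac{w_j-w}{1+ww_j}\Big)^{k_j},\label{Theta}\\
M&=\Big(\frac{vw}2\Big)^{n}\Big(\frac{1+R'}2\Big)^{1/2}e^{-v/(2w)}\prod_j\Big(1+\frac1{ww_j}\Big)^{k_j},\label{M}\\
E&=e^{(2n+1)\pi i/4}\Big(\frac v2\Big)^{(n-m)/2}e^{(z-u)/2}\prod_j\Big(\frac{t_j-z}{w_j}\Big)^{k_j/2}.
\end{align}
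The function $E$ is analytic in all of $\HH$.

\begin{lemma}\label{expl}
In $D_+$ we have $2\phi=\log\Theta+(n+\frac12)\pi i$ and $M=ER^{-1/2}e^{-\phi}$. For real $x$ other than a node,
\begin{equation}\label{steps}
\Im\phi(x+i0)=\frac\pi2\Big(n+\frac12-\sum_{t_j<x}k_j\Big).
\end{equation}
\end{lemma}

\begin{proof}
We have $w'=w/R$ and
\begin{equation}\label{fac}
z-u-R=-\frac vw,\qquad t_j-z=\frac v2(w_j-w)\Big(1+\frac1{ww_j}\Big).
\end{equation}
Hence the logarithmic derivative of $(w_j-w)/(1+ww_j)$ is
\[
\frac{R(t_j)}{R(z)(z-t_j)}=\frac{R(z)}{R(t_j)(z-t_j)}-\frac{(z-u)+(t_j-u)}{R(z)R(t_j)}.
\]
Summing with (\ref{ends}) gives $\Theta'/\Theta=Rh$. At $z=\beta$ we have $w=i$, and each quotient in $\Theta$ equals $-i$. This fixes the constant, and (\ref{steps}) follows. The formula for $M$ follows from (\ref{fac}) and $1+R'=vw/R$.
\end{proof}

Thus $\Im\phi\ge\pi/4$ on the real line to the left of $t_*$, and $\Im\phi\le-\pi/4$ to the right. Next we set
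\[
\Phi_0=\frac{P_0}M,\qquad\Phi_1=(-1)^{n+1}\frac{P_1}{\Theta M},\qquad\Phi_2=-\frac{P_2}M=\Phi_0-(-1)^n\Theta\Phi_1 .
\]
By (\ref{M}) and (\ref{fac}), $M$ and $W/\Theta$ are analytic and zero-free in $D$, and positive on $\mathbb R$. So $\Phi_0$ and $\Phi_1$ are analytic in $D$ and real on $\mathbb R$. The function $\Phi_2$ is locally bounded, and it is analytic and real on $(-\infty,t_p)$.

Continue $M$ to a neighborhood of infinity in $\HH$. If we start from $\Re z>u$, then $w\sim2z/v$ and $M\sim z^n$. If we start from $\Re z<u$, then $w\sim-v/(2z)$ and $|M|\asymp|z^me^z|$. For these two continuations, respectively,
\begin{equation}\label{inf}
\Phi_0\to c_0,\qquad \Phi_2\text{ is bounded}\qquad(z\to\infty).
\end{equation}

\subsection{The conformal map $f$}

From here to the end of Section 6 we use $(z-u)/v$ as the coordinate, and call it $z$ again. We replace $R$, $h$, $E$ by $R/v$, $v^2h$, $v^{-1/2}E$. All other functions keep their values. Then
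\[
\beta=i,\quad R=(1+z^2)^{1/2},\quad h=\sum_j\frac{k_j}{R(t_j)(z-t_j)},\quad\phi'=\tfrac12Rh,\quad\Lambda=|h(i)|,
\]
and Lemma \ref{expl} is unchanged. We write $\zz=1+|z|$ and $\HH'=\{z\in\HH:|z-i|\ge\frac14\}$, and put $\omega=e^{2\pi i/3}$. The letters $c,C$ denote positive absolute constants. By the Schwarz--Pick lemma, an analytic map $g$ of $\HH$ into a half-plane with $0$ on its boundary satisfies
\begin{equation}\label{harn}
\frac{\Im z}{|z+i|^2}\le\Big|\frac{g(z)}{g(i)}\Big|\le\frac{|z+i|^2}{\Im z}.
\end{equation}

We compare $\phi$ with $\eta(z)=i\int_i^zR(s)\,ds$, which does not depend on the nodes. This is a Schwarz--Christoffel map in the variable $z^2$, and it takes the first quadrant onto $\{0<\arg\eta<3\pi/2,\ \Re\eta<\pi/4\}$. By reflection in $[0,i]$, the function $\xi=\eta^{2/3}$ maps $\HH$ conformally onto the star-shaped domain $\{\Re\xi^{3/2}<\pi/4\}$. The first and second quadrants correspond to $\Im\xi>0$ and $\Im\xi<0$. Moreover
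\begin{equation}\label{xi}
|\arg\xi|<\frac\pi3\ \text{ on }\mathbb R,\qquad \arg\xi=\frac\pi3+\frac43\arg z+o(1)\pmod{2\pi}\ \text{ as }z\to\infty.
\end{equation}
We also note that $\Re\eta>0$ implies $\Im z<1$. Indeed, $\Re\eta$ vanishes on $[i,i\infty)$ and decreases as $|\Re z|$ increases.

Now $d\phi=-g\,d\eta$, where $g=ih/2$ has positive real part. Integration along a ray in the $\xi$-plane gives
\[
\phi=-\eta H,\qquad H(z)=\int_0^1g\big(\xi^{-1}(s^{2/3}\xi(z))\big)\,ds.
\]
Here $H$ is analytic in $\HH$, $\Re H>0$ and $|H(i)|=\Lambda/2$. We define
\[
f=\omega^{-1}\xi\,\big(\tfrac32H\big)^{2/3}\quad\text{in }\HH,\qquad\theta=\arg\xi+\tfrac23\arg H-\tfrac{2\pi}3\quad\text{in }D_+.
\]
Then $\theta$ is a value of $\arg f$, and
\begin{equation}\label{theta}
\phi=\tfrac23|f|^{3/2}e^{3i\theta/2},\qquad\big|\theta+\tfrac{2\pi}3-\arg\xi\big|<\tfrac\pi3 .
\end{equation}
Since $f/R^2$ is analytic and zero-free in $\HH$, so is $q=|f|^{1/4}e^{i\theta/4}R^{-1/2}$.

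\begin{proposition}\label{conf}
The map $f$ is univalent in $\HH$, and its image contains $\Omega=\{\zeta:|\Im\frac23\zeta^{3/2}|<\pi/4\}$. We have $\Lambda\ge3\pi/16$, and in $\HH'$
\begin{equation}\label{size}
|\phi|\ge c\Lambda(1+\Im z),\qquad|\phi'|\le C\Lambda\zz^3/\Im z.
\end{equation}
\end{proposition}

\begin{proof}
We adapt the Noshiro--Warschawski argument. The only zero of $f$ is $i$. Suppose $f(z_1)=f(z_2)\ne0$. Then $\xi(z_1)$ and $\xi(z_2)$ lie in a sector of opening less than $2\pi/3$. Let $\eta$ be an analytic branch of $\xi^{3/2}$ in this sector, with values $\eta_1,\eta_2$ at the two points. Then $\eta H$ takes the same value at both points.

The segment $[\eta_1,\eta_2]$ corresponds to a path in $\HH$. Indeed, on the subsegment where $|\arg\xi|\le\pi/3$ the function $\Re\xi^{3/2}$ is affine and less than $\pi/4$ at both ends, and elsewhere it is not positive. So $\int_{\eta_1}^{\eta_2}g\,d\eta=0$. As $\Re g>0$, we get $\eta_1=\eta_2$ and $z_1=z_2$.

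By Lemma \ref{expl}, $f\to\infty$ at the nodes and at infinity, and $|\Im\phi|\ge\pi/4$ at all other boundary points. Hence the connected set $\Omega$ does not meet $\partial f(\HH)$. It contains $f(i)=0$, so $\Omega\subset f(\HH)$. We have $|f'(i)|=(\Lambda/\sqrt2)^{2/3}$, and Schwarz's lemma for $f^{-1}$ on $|\zeta|<(3\pi/8)^{2/3}$ gives $\Lambda\ge3\pi/16$.

Koebe's growth theorem gives $|f|\ge c\Lambda^{2/3}$ in $\HH'$. Since $|\eta|\asymp\zz^2$ there, the rest of (\ref{size}) follows from (\ref{harn}) applied to $H$ and $h$.
\end{proof}

We define the contour $\Gamma$ as the closure of $f^{-1}((-\infty,0])$ together with its mirror image in $\mathbb R$. On it $\Re\phi=0$. We will not need to know how many components it has.

\subsection{Transition zones}

Conditions on $\arg f$ are understood modulo $2\pi$. Let $Z=Z_1\cup Z_2$, where
\begin{align*}
Z_1&=\{z\in\HH':\arg f\in[\tfrac\pi{12},\tfrac\pi6]\cup[\tfrac\pi2,\tfrac{7\pi}{12}]\},\\
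Z_2&=\{z\in\HH':|\arg(\omega f)|<\tfrac\pi3,\ |\Im\phi|\le\delta\}.
\end{align*}
By (\ref{size}) we can fix an absolute $\delta\in(0,\pi/8]$ such that $|\arg(\omega f)|\le\pi/6$ on $Z_2$.

\begin{lemma}\label{zones}
On $Z$ we have $X:=|\Re\phi|\ge c(\Lambda+|z|)$. Also
\[
\iint_Z\big(|\phi'|\,e^{-2X+c|z|}\big)^3\,dx\,dy\le Ce^{-c\Lambda}.
\]
\end{lemma}

\begin{proof}
On $Z$ we have $X\ge|\phi|/\sqrt2\ge c\Lambda$. On $Z_1$, (\ref{theta}) gives $|\arg\xi|\ge5\pi/12$, so $\Im z\ge c\zz$ by (\ref{xi}). Both claims for $Z_1$ now follow from (\ref{size}).

On $Z_2$ we use the coordinate $\tau=-\phi=\frac23(\omega f)^{3/2}$. Since $\Omega\subset f(\HH)$, the inverse $z(\tau)$ maps the half-strip $\Re\tau>0$, $|\Im\tau|<\pi/4$ into $\HH$. Schwarz--Pick gives $|z'(\tau)|\le\frac8\pi\Im z(\tau)$ for real $\tau\ge1$. The part $\Re\tau\le1$, $|\Im\tau|\le\delta$ lies in a fixed compact subset of $\Omega$. Hence the path $z([0,X])$ has hyperbolic length at most $C+3X$, and $z(X+iy)$ is within bounded hyperbolic distance of $z(X)$ for $|y|\le\delta$.

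On this path $|\arg\xi|<\pi/3$ by (\ref{theta}), so $\Im z<1$. Its Euclidean length is therefore also at most $C+3X$. We conclude that $|z|\le CX$ and $\Im z\ge ce^{-3X}$ on $Z_2$. By (\ref{size}), $|\phi'|\le CX^4e^{3X}$. The change of variables to $\tau$ absorbs a factor $|\phi'|^2$. For small $c$ the integral over $Z_2$ is then at most $C\int_{c\Lambda}^\infty X^4e^{-2X}dX$.
\end{proof}

\section{First transformations: $Y\mapsto U$ and $Y\mapsto T_j$}

For $l=0,1,2$ put $Y_l=P_l/E$ and
\[
a_l(\zeta)=2\sqrt\pi\,\omega^l\Ai(\omega^l\zeta),\qquad b_l(\zeta)=\omega^l(\omega^l\zeta)^{-1/4}e^{-\frac23(\omega^l\zeta)^{3/2}},
\]
with principal powers. We recall some standard facts \cite[Chapter 11]{Ol}. We have $a_0+a_1+a_2=0$, and any two $a_l$ have a nonzero constant Wronskian. For $|\zeta|\ge c$ the ratios
\begin{equation}\label{ratios}
\frac{a_l}{b_l},\qquad\frac{a_l'}{-\omega^l(\omega^l\zeta)^{1/2}b_l}
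\end{equation}
are bounded in $|\arg(\omega^l\zeta)|<\pi$, and equal to $1+O(|\zeta|^{-3/2})$ in $|\arg(\omega^l\zeta)|\le5\pi/6$.

Since $Y_0+Y_1+Y_2=0$, there is a unique analytic vector $U=(A_U,B_U)$ in $\HH$ with
\begin{equation}\label{U}
Y_l=A_U\,q\,a_l(f)+B_U\,q^{-1}a_l'(f),\qquad l=0,1,2.
\end{equation}
We measure vectors at the point $z$ by $\|(A,B)\|=|A|+\zz|B|$, and put $K=\sup_\HH\|U\|$.

Where $\omega^lf\notin(-\infty,0]$ we define
\[
F_l=\frac{Y_l}{q\,b_l(f)},\qquad R_l=\omega^l(\omega^lf)^{1/2}q^{-2}=\pm R.
\]
At points of $D_+$ where $|\theta+2\pi l/3|<\pi$, Lemma \ref{expl} gives
\begin{equation}\label{ident}
q\,b_l(f)=i^lR^{-1/2}e^{-(-1)^l\phi},\qquad R_l=(-1)^lR,\qquad F_l=\Phi_l.
\end{equation}
By (\ref{theta}), this applies with $l=0$ in the first quadrant, with $l=2$ in the second quadrant, and with $l=1$ where $|\arg\xi|\le2\pi/3$.

Let $V_j$ be the half-plane $\Re(\omega^j\zeta)\le0$. On $V_j$ we have $|\arg(\omega^l\zeta)|\le5\pi/6$ for both indices $l\neq j$, and the two corresponding $R_l$ are opposite. So at points of $\HH'$ with $f\in V_j$ we can define an analytic vector $T_j=(A,B)$ by
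\[
A-R_lB=F_l,\qquad l\ne j.
\]

\begin{lemma}\label{charts}
The following hold in $\HH'$.
\begin{enumerate}
\item[\rm(a)] $|F_l|\le C\|U\|$ wherever $F_l$ is defined.
\item[\rm(b)] If $f\in V_j$, then $\|T_j-U\|\le C\Lambda^{-1}\min(\|U\|,\|T_j\|)$.
\item[\rm(c)] If $f\in V_j\cap V_k$ and $\{j,k,l\}=\{0,1,2\}$, then $|\Re\phi|\ge|\phi|/\sqrt2$ and $\|T_j-T_k\|\le Ce^{-2|\Re\phi|}|F_l|$.
\end{enumerate}
\end{lemma}

\begin{proof}
In $\HH'$ we have $\|(A,B)\|\asymp|A-RB|+|A+RB|$. Part (a) follows from the bounds on (\ref{ratios}). They also show that, in the coordinates $A\pm RB$, the matrix taking $U$ to $T_j$ is $I+O(1/\phi)$. Its determinant, as a function of $f\in V_j$, is a quotient of two constants, and so equals $1$. Thus its inverse is also $I+O(1/\phi)$, and (b) follows from (\ref{size}).

The set $V_j\cap V_k$ is the sector $|\arg(\omega^l\zeta)|\le\pi/6$. There $b_j=-b_k$ and $R_j=R_k$. Hence $b_j(F_j-F_k)=-b_lF_l$, which gives (c).
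\end{proof}

\begin{lemma}\label{real}
Near a real point $x>t_*$ we have $-2\pi/3<\theta<0$ and $\Im\phi<-\delta$, and $T_2$ continues analytically across $\mathbb R$ with real values. Near $x<t_*$ we have $-4\pi/3<\theta<-2\pi/3$ and $\Im\phi>\delta$, and the same holds for $T_0$. Furthermore $0<K<\infty$.
\end{lemma}

\begin{proof}
Near $\mathbb R$ we have $-4\pi/3<\theta<0$ by (\ref{xi}) and (\ref{theta}). The inequalities for $\Im\phi$ follow from (\ref{steps}); near a node, $\Im\phi$ lies between its two boundary values up to $o(1)$. They decide on which side of $-2\pi/3$ the angle $\theta$ lies. By (\ref{ident}), $T_2$ is then built from $\Phi_0,\Phi_1$, and $T_0$ from $\Phi_2,\Phi_1$. This gives the continuation. By Lemma \ref{charts}(b) it also shows that $U$ is bounded near every real point, including $t_*$.

For fixed nodes, Lemma \ref{expl} gives $\arg f=\frac23\arg z+o(1)$ as $z\to\infty$. So $f\in V_1$ near infinity. There $F_0$ and $F_2$ are the functions in (\ref{inf}), and hence $\|T_1\|$ and $\|U\|$ are bounded. Finally $K>0$ because $P\not\equiv0$.
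\end{proof}

\section{Final transformation $(U,T_j)\mapsto S$}

We choose a smooth partition of unity $\chi_0+\chi_1+\chi_2=1$ on $\HH'$, as follows. The function $\chi_1$ is a fixed function of $\arg f$, equal to $1$ on $[\pi/6,\pi/2]$ and to $0$ outside $[\pi/12,7\pi/12]$. Off $Z_2$, the remainder $1-\chi_1$ is given to $\chi_2$ if $-2\pi/3<\arg f<\pi/6$, and to $\chi_0$ otherwise. On $Z_2$, $\chi_0=1-\chi_2$ is a fixed function of $\Im\phi$ that rises from $0$ near $-\delta$ to $1$ near $\delta$. Then $f\in V_j$ wherever $\chi_j\ne0$. The gradients vanish off $Z$ and are bounded by $C|\phi'|$.

Let $\chi$ be a fixed cutoff, equal to $1$ for $|z-i|\le\frac14$ and to $0$ for $|z-i|\ge\frac12$. We define
\[
S=(A_S,B_S)=\chi U+(1-\chi)\sum_j\chi_jT_j\quad\text{in }\HH,\qquad S(\bar z)=\overline{S(z)}.
\]
By Lemma \ref{real}, $S$ is smooth in $\mathbb C\setminus\{t_*\}$. Lemmas \ref{zones} and \ref{charts} give
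\begin{equation}\label{dbar}
\|S-U\|\le\frac{CK}\Lambda\ \text{ in }\HH,\qquad\Big(\iint_{\mathbb C}e^{3c|z|}\|\bar\partial S\|^3\,dx\,dy\Big)^{1/3}\le\frac{CK}\Lambda.
\end{equation}

Let $\mathcal C\psi$ be the convolution of $\psi$ with $1/(\pi z)$. If $\|e^{c|z|}\psi\|_{L^3}\le1$, then $\mathcal C\psi$ is H\"older continuous with uniform bounds. Expanding the kernel and using H\"older's inequality, we get
\begin{equation}\label{gev}
\Big|\mathcal C\psi(z)-\sum_{k=1}^{L-1}\mu_kz^{-k}\Big|\le C^{L+1}L!\,|z|^{-L},\qquad L\ge0,
\end{equation}
where $\pi\mu_k=\iint z^{k-1}\psi\,dx\,dy$. Each of $A_S$, $B_S$, $zB_S$ is bounded. By Liouville's theorem, each differs by a constant from $\mathcal C$ applied to its $\bar\partial$-derivative; the singularity at $t_*$ is removable. Hence there are real numbers $a,b$ with
\begin{equation}\label{S}
|A_S-a|+|B_S|+|zB_S-b|\le\frac{CK}{\Lambda\zz},\qquad|b|\le\frac{CK}\Lambda.
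\end{equation}
Far up the imaginary axis $S=T_1$, so (\ref{inf}) gives $c_0=a-b$. We put $d_0=a+b$. From (\ref{dbar}) and (\ref{S}) we obtain
\begin{equation}\label{Uest}
\|U-(c_0,0)\|\le CK/\Lambda\quad\text{in }\HH.
\end{equation}
In particular $K\le|c_0|+CK/\Lambda$, which proves the following.

\begin{proposition}\label{large}
There is an absolute constant $\Lambda_0$ such that $\Lambda\ge\Lambda_0$ implies $K\le2|c_0|$ and $|d_0/c_0-1|\le C/\Lambda\le\frac12$.
\end{proposition}

\section{The case of bounded $\Lambda$}

\begin{proposition}\label{small}
In the integer case, if $\Lambda\le\Lambda_0$, then $c_0d_0\ge cK^2$.
\end{proposition}

\begin{proof}
We normalize $P$ so that $K=1$ and $c_0>0$.

\medskip\noindent\emph{Step 1: positivity.}
On $\mathbb R$ we have $A_S+RB_S=\Phi_1$. This function has no zeros by Lemma \ref{pos} and tends to $c_0$ at $-\infty$, so it is positive. The function $A_S-RB_S$ equals $\Phi_0$ to the right of $t_*$ and $\Phi_2$ to the left. It is positive by Lemma \ref{pos}, since $\Phi_2(t_*)=\Phi_0(t_*)$. Thus
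\begin{equation}\label{sign}
A_S^2-R^2B_S^2\ge0\quad\text{on }\mathbb R,
\end{equation}
and $d_0\ge0$. Next consider $\tilde h=-i(Y_0Y_1'-Y_0'Y_1)$. In the original variable it is a constant multiple of $(PQ+PQ'-P'Q)/W$. So it is rational and vanishes at infinity. We also have
\[
\tilde h=h\Phi_0\Phi_1+R^{-1}(\Phi_0\Phi_1'-\Phi_0'\Phi_1).
\]
Hence its poles are the nodes, and they are simple with positive residues. Therefore $\Im\tilde h\le0$ in $\HH$. Where $f\in V_1$ we have $q^2b_0(f)b_2(f)=-i/R_0$, and $Y_1=-Y_0-Y_2$ gives
\begin{equation}\label{wr}
\tilde h=hF_0F_2+R_0^{-1}(F_0F_2'-F_0'F_2).
\end{equation}

\medskip\noindent\emph{Step 2: passage to a limit.}
Suppose that $c_0d_0\to0$ along a sequence of problems. Since $\sum k_jR(t_j)^{-3}=|\Im h(i)|\le\Lambda_0$, the total multiplicity in each bounded interval stays bounded. We pass to a subsequence with the following properties.
\begin{itemize}
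\item The measures $\sum k_j\delta_{t_j}$ converge vaguely. We keep the notation $t_j,k_j$ for the limit.
\item $h$ converges locally uniformly off the limit nodes, and $\Theta$ converges locally uniformly in $D$. (Use $\Theta'/\Theta=Rh$, $|\Theta(i)|=1$ and the maximum principle.)
\item $f$, $q$, $U$, and hence $Y_l$ and $\tilde h$, converge locally uniformly in $\HH$.
\item $A_S$, $B_S$ and $zB_S$ converge uniformly in $\mathbb C$, and $\bar\partial S$ converges weakly.
\end{itemize}
From now on all symbols denote the limits, and constants may depend on them. The bounds of Sections 4 and 5 persist, as do (\ref{sign}) and (\ref{wr}). We have $\Im h\le0$ and $\Im\tilde h\le0$ in $\HH$. Since $\Lambda\ge3\pi/16$, we have $h\not\equiv0$, and $f$ is univalent.

The limits $Y_l$ do not all vanish. Otherwise $U\to0$ locally uniformly in $\HH$, and so $\|S\|\to0$ uniformly. But for $|z-i|\ge\frac12$ the vector $S$ is a convex combination of at most two $T_j$, which share a coordinate $F_l$. Lemma \ref{charts}(b),(c) then gives $\|U\|\le C\|S\|$ there. This contradicts $K=1$.

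For $|z|>1$ put $\RR=z(1+z^{-2})^{1/2}$ and $F^\pm=A_S\mp\RR B_S$. After a cutoff, (\ref{gev}) applies to $F^\pm$. So these functions have asymptotic series in $1/z$, valid in all directions. The coefficients are real, and the product of the constant terms is $c_0d_0=0$.

For large $z$ in the sector $|\arg z-\pi/2|\le\pi/12$, (\ref{xi}) and (\ref{theta}) give $f\in V_1$ and $R_0=\RR$. There, by Lemma \ref{charts}(c) and (\ref{size}),
\begin{equation}\label{Fpm}
F_0=F^++O(e^{-c|z|}),\qquad F_2=F^-+O(e^{-c|z|}).
\end{equation}

\medskip\noindent\emph{Step 3: one of the two series is zero.}
If not, then $F^+F^-\sim\lambda z^{-k}$ with $\lambda\neq0$ and $k\ge1$. By (\ref{sign}), $\lambda>0$ and $k$ is even. The second term of (\ref{wr}) is $O(y^{-k-2})$ at $z=iy$, while $c/y\le|h(iy)|\le Cy$ by (\ref{harn}). Hence
\[
\tilde h(iy)\sim\lambda(iy)^{-k}h(iy),\qquad y\to\infty.
\]
So $\tilde h\not\equiv0$, and (\ref{harn}) gives $|\tilde h(iy)|\ge c/y$. This forces $k=2$ and $|h(iy)|\ge cy$. By the Nevanlinna representation, $h(iy)\sim-i\sigma y$ with $\sigma>0$. Then $\tilde h(iy)\sim i\lambda\sigma/y$, contrary to $\Im\tilde h\le0$.

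We may assume that the series of $F^+$ is zero. The other case is the same, with left and right and the indices $0$ and $2$ interchanged.

\medskip\noindent\emph{Step 4: $Y_0$ vanishes.}
Optimizing $L$ in (\ref{gev}) gives $F^+=O(e^{-c|z|})$. So $F_0$ decays exponentially in the sector of (\ref{Fpm}). For $0<\arg z<2\pi/3$ and $|z|>C$ we have $|\arg f|<\pi$, by (\ref{xi}) and (\ref{theta}). Hence $|F_0|\le C$ there. Before the limit, $F_0=\Phi_0$ continues by reflection across the positive axis. Thus the limit $F_0$ is analytic and bounded in a sector of opening $4\pi/3$. A bounded analytic function in a sector of opening greater than $\pi$ that decays exponentially on an interior ray is zero (Phragm\'en--Lindel\"of). So $Y_0\equiv0$ and $Y_1=-Y_2\not\equiv0$.

\medskip\noindent\emph{Step 5: a count of zeros.}
Before the limit, $\Xi=Y_1^2$ is a constant multiple of $e^zWG^2$ in the original variable. It is entire and vanishes to order $k_j$ at $t_j$. Near $\mathbb R$ we have $|\Xi|=|\Theta\Phi_1^2/R|\le C|\Theta|$. So the limit $\Xi\not\equiv0$ is also entire, with a zero of order at least $k_j$ at $t_j$. Near the negative axis $|\Xi|=|Y_1Y_2|=|F_1F_2/R|$, so $\Xi$ is bounded on $(-\infty,0]$.

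Let $\tilde\Theta$ be obtained from (\ref{Theta}) by using the branch $\RR$ of the square root. It equals $\Theta$ for $\Re z>0$ and $\pm1/\Theta$ for $\Re z<0$. In the limit it is meromorphic in $|z|>1$, with $\tilde\Theta'/\tilde\Theta=\RR h$. Put $\Psi=\RR\Xi/\tilde\Theta$. Then $|\Psi|=|F_l|^2$ whenever $l\in\{1,2\}$ and $R_l=-\RR$. Such an $l$ exists at every point of both open quadrants. In the second we take $l=2$. In the first, $R_0=\RR$ and two of the $R_l$ are opposite. So $\Psi$ is bounded for $|z|>2$, and hence analytic at infinity.

Choose $r>2$, not a node, so large that $\Psi\neq0$ for $r\le|z|<\infty$. Since $\Psi$ vanishes at the nodes to the left of $-2$, there are no nodes in $(-\infty,-r]$. The winding number of $\Psi$ on $|z|=r$ is not positive, and therefore
\begin{equation}\label{count}
\frac1{2\pi i}\oint_{|z|=r}\RR h\,dz\ge1+\sum_{|t_j|<r}k_j.
\end{equation}

On $(-\infty,-r)$ the function $h$ is real and non-increasing, and $\Xi'/\Xi=\RR h+O(1/z)$. If $h$ were positive somewhere on this interval, $|\Xi|$ would tend to infinity at $-\infty$. So $h\le0$ there. Write $h=h_1+h_2$, where $h_1$ is the sum over $|t_j|<r$. Then $\Im h_2\le0$ in $\HH$. On $(-\infty,r)$ the function $h_2$ is analytic and non-increasing, with $h_2(-\infty)\le0$. It therefore has a Stieltjes representation
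\[
-h_2(z)=\sigma_0+\int_r^\infty\frac{d\rho(t)}{t-z},\qquad\sigma_0\ge0,\quad\rho\ge0.
\]
In particular $\Re h_2\le0$ on the imaginary axis. We compute the contribution of $h_1$ from the residue at infinity, and that of $h_2$ by shrinking the circle to $[-i,i]$. This gives
\[
\frac1{2\pi i}\oint_{|z|=r}\RR h\,dz=\sum_{|t_j|<r}\frac{k_jt_j}{R(t_j)}+\frac1\pi\int_{-1}^1\sqrt{1-y^2}\,\Re h_2(iy)\,dy\le\sum_{|t_j|<r}k_j,
\]
which contradicts (\ref{count}).
\end{proof}

\section{Asymptotics for the polynomials}

\subsection{Strong asymptotics}

We return to the original variable. Then $\phi$ is given in closed form by Lemma \ref{expl}, and
\[
f=\big(\tfrac32\phi\big)^{2/3},\qquad q=\Big(\frac{f}{(z-\beta)(z-\bar\beta)}\Big)^{1/4}
\]
are the branches analytic in $\HH$ whose arguments tend to $0$ as $z\to+\infty$. On $\HH\setminus\Gamma$ we use principal powers of $f$ and put
\[
\phi_0=\tfrac23f^{3/2},\qquad R_0=f^{1/2}q^{-2},\qquad M_0=Eqf^{-1/4}e^{-\phi_0}.
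\]
These are branches of $\phi$, $R$ and $M$ with the cut moved to $\Gamma$. They agree with $\phi$, $R$ and $M$ for $\Re z>u$.

\begin{theorem}\label{main}
Let $n$, $t_j$, $k_j$ be as in Section 1.1, and suppose that $k_p$ is an integer or that $\Lambda\ge\Lambda_0$. Then exactly one monic polynomial $P$ of degree $n$ satisfies {\rm(\ref{orth})}. There is a number $\kappa>0$ with $|\log\kappa|\le C/\Lambda$ such that the following hold, where
\[
\varepsilon=\frac{v}{\Lambda|z-\bar\beta|}\le\frac1\Lambda,\qquad\kappa_\pm=\frac{1+\kappa}2\pm\frac{1-\kappa}2R_0'(z).
\]
The constants $C$, $\Lambda_0$ and all implied constants are absolute.
\begin{enumerate}
\item[\rm(a)] {\bf(whole half-plane)} For $z\in\HH$ and $l=0,1,2$, the functions {\rm(\ref{Pl})} satisfy
\[
P_l(z)=2\sqrt\pi\,\omega^lE\left[q\Ai(\omega^lf)\Big(1+O\Big(\frac1\Lambda\Big)\Big)+\frac{\Ai'(\omega^lf)}{q}\,O\Big(\frac1{\Lambda|z-\bar\beta|}\Big)\right].
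\]
\item[\rm(b)] {\bf(away from $\Gamma$)} If $z\in\HH$, $|z-\beta|\ge v/4$ and $-2\pi/3\le\arg f\le\pi/2$, then
\[
P(z)=M_0(z)\big[\kappa_++O(\varepsilon)\big].
\]
\item[\rm(c)] {\bf(on the two sides of $\Gamma$)} At all other points of $\HH\setminus\Gamma$ with $|z-\beta|\ge v/4$,
\[
P(z)=M_0(z)\big[\kappa_+\pm i\kappa_-e^{2\phi_0(z)}+O(\varepsilon)\big]\qquad\text{for }\pm\Im f(z)>0.
\]
\end{enumerate}
\end{theorem}

The formulas extend to $\Gamma$ and $\mathbb R$ by taking boundary values, and to the lower half-plane by conjugation.

\begin{proof}
By Lemma \ref{pos} or Proposition \ref{large}, every nonzero real solution of (\ref{orth}) of degree at most $n$ has $c_0\ne0$. This gives existence and uniqueness. Take $c_0=1$ and $\kappa=d_0$. Since $|d_0|\le CK$, Propositions \ref{large} and \ref{small} give $K\le C$ and $|\log\kappa|\le C/\Lambda$. Part (a) is now (\ref{U}) together with (\ref{Uest}), written in the original variable.

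For (b) and (c) we use the normalized coordinate, in which $\varepsilon\asymp1/(\Lambda\zz)$. By Lemmas \ref{zones} and \ref{charts} and the choice of the $\chi_j$, we have $\|T_j-S\|\le C\varepsilon$ for some $j\in\{1,2\}$ in the region of (b), and for $j=0$ in the region of (c). Use (\ref{S}) and the identity $R_lB_S=R_l'\,zB_S+B_S/R_l$. For $l\ne j$ they give
\[
F_l=a-bR_l'+O(\varepsilon),\qquad a=\frac{1+\kappa}2,\quad b=\frac{\kappa-1}2.
\]
Since $P=M_0F_0$, this proves (b).

In (c) we use $Y_0=-Y_1-Y_2$ and $|e^{2\phi_0}|\le1$. If $\Im f>0$, then $b_1=-b_0$, $b_2=-ie^{2\phi_0}b_0$ and $R_1=-R_2=R_0$. If $\Im f<0$, then $b_2=-b_0$, $b_1=ie^{2\phi_0}b_0$ and $R_2=-R_1=R_0$. Substitution gives (c).
\end{proof}

\begin{remark}
For the Laguerre polynomial, with $p=1$, $t_1=0$ and $\alpha=-N$, we have
\[
\beta=n-m+i\sqrt{(2n+1)(2m+1)},\qquad h=\frac1z,\qquad\Lambda=\frac{(2n+1)(2m+1)}N.
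\]
If $N/n\to A>1$, then $\Lambda\asymp n$, $\kappa_\pm=1+O(1/n)$, and all errors are $O(1/n)$. This is \cite[Theorem 7.1]{KM1}, with the endpoints computed from $n+\frac12$ instead of $n$, as is usual in the approach through the differential equation. The derivative of $\phi$ with respect to $n$, at fixed $z$ and $N$, is $-\log(-iw)$. Undoing the shift by Taylor expansion gives the formulas in the form stated in \cite{KM1}.
\end{remark}

\begin{remark}
The approximation $P\approx M$ cannot be more accurate than $1/\Lambda$ for any choice of nodes with $\Lambda$ large. Take $z$ with $f(z)>0$ and $|z-\beta|=\varrho v$, where $\varrho$ is small. Then $\phi\asymp\Lambda\varrho^{3/2}$, and part (a) gives
\[
\frac PM=1-\frac5{72\phi}+O(\phi^{-2})+O(\Lambda^{-1}).
\]
For a small absolute $\varrho$ and all large $\Lambda$ it follows that $|P/M-1|\asymp1/\Lambda$.
\end{remark}

\begin{corollary}
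\begin{enumerate}
\item[\rm(a)] For all nodes, $\varepsilon\le(2N)^{2/3}/|z-\bar\beta|$. So the errors in Theorem \ref{main}(b),(c) are $O(N^{-1/3})$ at distances of order $N$ from $\beta$.
\item[\rm(b)] Let $N\to\infty$ and $n/N\to s\in(0,1)$, and suppose that $N^{-1}\sum k_j\delta_{t_j/N}$ converges weakly to a probability measure $\nu$. Assume that $\int|t-x|^{-1}d\nu(t)>1$ for every $x$ with $\nu((-\infty,x))\le s\le\nu((-\infty,x])$. Then $\Lambda\asymp n$.
\end{enumerate}
\end{corollary}

The assumption in (b) holds if $\nu$ is a point mass. It also holds if the support of $\nu$ is an interval on which $\nu$ has a density bounded below.

\begin{proof}
By (\ref{Lam}), $v/\Lambda\le(N/\Lambda)^{2/3}$, and $\Lambda>\frac12$. This gives (a). For (b) it suffices, by (\ref{Lam}), to exclude a subsequence with $v/N\to0$. Along it, the second equation in (\ref{ends}) shows that $u/N$ has a finite limit point $x$ with $\nu((-\infty,x))\le s\le\nu((-\infty,x])$. The first equation and Fatou's lemma then give $\int|t-x|^{-1}d\nu(t)\le1$.
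\end{proof}

\subsection{Asymptotics for zeros}

Let $-\iota_1>-\iota_2>\cdots$ be the zeros of $\Ai$.

\begin{corollary}
In the situation of Theorem \ref{main}, let $z$ be a zero of $P$ with $\Im z\ge0$.
\begin{enumerate}
\item[\rm(a)] If $\Lambda$ exceeds an absolute constant, then $|f(z)+\iota_k|\le C\Lambda^{-1}\iota_k^{-1/2}$ for some $k$.
\item[\rm(b)] For every $\Lambda$, either $|z-\beta|\le Cv/\Lambda$, or $\Re f(z)\le0$ and $|\Re\phi(z)|\le C$.
\end{enumerate}
\end{corollary}

\begin{proof}
(a) At a node, $\Phi_0=A_S-RB_S=1+O(1/\Lambda)$, so $z$ is not a node. Koebe's theorem gives $|f|\ge c|z-\beta|/|z-\bar\beta|$. Hence $|q|^{-2}\le C|z-\bar\beta|(1+|f|)^{-1/2}$. By Theorem \ref{main}(a),
\[
|\Ai(f)|\le C\Lambda^{-1}(1+|f|)^{-1/2}|\Ai'(f)|.
\]
The asymptotics of the Airy function give $|\Ai'(\zeta)/\Ai(\zeta)|\le C(1+|\zeta|)^{1/2}+C/\min_k|\zeta+\iota_k|$, and (a) follows.

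(b) For large $\Lambda$ this follows from (a). Otherwise $\kappa\asymp1$. If $|z-\beta|/v$ is large, then $\varepsilon$ is small and $R_0'$ is close to $\pm1$, so $|\kappa_\pm|\asymp1$. Theorem \ref{main} then excludes the region of its part (b), and in the region of its part (c) it forces $|e^{2\phi_0}|\asymp1$.
\end{proof}

\end{document}
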